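\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\usepackage[a4paper,margin=2.5cm]{geometry}

\newcommand{\G}{\mathbb G}
\newcommand{\E}{\mathbb E}
\newcommand{\B}{\mathbb B}
\newcommand{\R}{\mathbb R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cH}{\mathcal H}
\newcommand{\ep}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{A short proof of the area formula in the Engel group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the area formula of Corni, Essebei and Magnani for $C^{1,\alpha}$ surfaces in the Engel group, in the same range of exponents and for every homogeneous distance. The blow-up at points of maximum degree is obtained by applying Gronwall's inequality along rays. This argument needs neither Stokes' theorem nor the bracket relations of the group, and it proves the upper blow-up for $C^1$ submanifolds of an arbitrary homogeneous group. The singular set is handled by one estimate, common to all degrees.
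\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

An area formula in a Carnot group computes the spherical measure of a submanifold by an integral over its tangent spaces. The expected dimension of this measure was identified by Gromov \cite[Section~0.6.B]{Gro}. Magnani and Vittone \cite{MV} described it algebraically as the \emph{degree} $d(\Sigma)$ of the submanifold, the maximum of a pointwise degree $d_\Sigma(\cdot)$, and introduced the corresponding \emph{intrinsic measure} $\mu_\Sigma$.

The smallest Carnot group of step three is the Engel group $\E$. Its Lie algebra has layers
\[
V_1={\rm span}\{X_1,X_2\},\qquad V_2={\rm span}\{X_3\},\qquad V_3={\rm span}\{X_4\},
\]
and its nonzero brackets are given by $[X_1,X_2]=X_3$ and $[X_1,X_3]=X_4$.

Two things must be proved to obtain an area formula. The first is the \emph{upper blow-up}, which determines the density of $\mu_\Sigma$ at points of maximum degree. The second is the negligibility of the \emph{singular set}
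\[
C(\Sigma)=\{p\in\Sigma: d_\Sigma(p)<d(\Sigma)\}.
\]
For $C^{1,1}$ submanifolds, the blow-up was found in all stratified groups in \cite{MV}, and negligibility in $\E$ was proved by Le Donne and Magnani \cite{LM}. For $C^1$ submanifolds, Magnani \cite[Theorem~1.2]{Mag19} proved the upper blow-up for curves, at horizontal points, at transversal points and in step two, under the hypothesis that the homogeneous tangent space is a subgroup. Surfaces of degree three and four in $\E$ fall outside these cases. They were treated by Corni, Essebei and Magnani, who obtained the following result \cite[Theorem~1.1]{CEM}. The notation is explained in Section~\ref{s:prel}.

\begin{theorem}\label{t:main}
Let $\E$ carry any homogeneous distance $d$, and let $\Sigma\subset\E$ be a $C^{1,\alpha}$ surface of degree $N\le4$, where $(N-2)/N<\alpha\le1$. Then every Borel set $B\subset\Sigma$ satisfies
\begin{equation}\label{e:area}
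\mu_\Sigma(B)=\int_B|\tau_{\Sigma,N}(p)|_g\,d\sigma_g(p)=\int_B\beta_d(A_p\Sigma)\,d\cS^N(p).
\end{equation}
\end{theorem}

The proof in \cite{CEM} expands the tangent $2$-vector in adapted coordinates with unknown structure coefficients. It uses Stokes' theorem to show that one of these coefficients vanishes in degree three, and derives Taylor expansions separately in degrees three and four. The argument of \cite{Mag19} then turns the expansions into densities. Degree two is excluded by a further theorem, and the singular set takes three separate estimates.

The purpose of this note is to replace these steps by two short arguments. The first starts from the fact that, at a point of maximum degree, the tangent spaces of the dilated submanifolds approach the left invariant distribution generated by $A=A_p\Sigma$. Every ray of $A$ is a one-parameter subgroup, so it is tangent to this distribution, \emph{whether or not $A$ is a subalgebra}. Gronwall's inequality then keeps the dilated submanifolds close to these rays. Nothing here is special to $\E$.

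\begin{theorem}[Upper blow-up]\label{t:upper}
Let $\Sigma$ be a $C^1$ submanifold of degree $N$ in a homogeneous group $\G$. If $d_\Sigma(p)=N$, then
\[
\theta^N(\mu_\Sigma,p)=\beta_d(A_p\Sigma).
\]
\end{theorem}

To our knowledge this is new in the stated generality; the general blow-up problem is described as largely open in \cite{CEM}. The second argument, Proposition~\ref{p:sing}, bounds from below the area of a ball centered at a singular point by estimating the length of a dilated curve. Theorem~\ref{t:main} follows from these two results and a standard differentiation theorem for measures, whose proof is recalled in the appendix. No lemma of \cite{CEM} or \cite{Mag19} is used.

Several ingredients have predecessors. Writing $\Sigma$ as a graph over $A_p\Sigma$ and studying it along curves goes back to \cite{MV}, where the subgroup property and $C^{1,1}$ regularity are needed to control the curves. Lemma~\ref{l:planes} is a coordinate-free counterpart of \cite[Lemma~3.1]{MV}. Integration along rays is familiar from the classical proof of the Frobenius theorem \cite[Section~10.9]{Die}. Our treatment of the singular set keeps the strategy and the exponents of \cite{LM} and \cite[Section~8]{CEM}, and only the way of obtaining the estimate differs.

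Finally, Theorem~\ref{t:upper} has the following consequence, which leaves negligibility as the only obstacle to the area formula in general.

\begin{corollary}\label{c:general}
For a $C^1$ submanifold $\Sigma$ of degree $N$ in a homogeneous group, formula \eqref{e:area} holds for all Borel sets $B\subset\Sigma\setminus C(\Sigma)$.
\end{corollary}

\section{Preliminaries}\label{s:prel}

The definitions below are those of \cite{CEM,Mag19}, written with all tangent vectors translated to the origin.

\subsection{Homogeneous groups}
Let $\G=V_1\oplus\dots\oplus V_\iota$ be a finite-dimensional real Lie algebra with $[V_i,V_j]\subset V_{i+j}$, where $V_1\neq\{0\}$ and $V_j=\{0\}$ for $j>\iota$. The Baker--Campbell--Hausdorff product makes $\G$ a group with identity $0$. The dilation $\delta_r$ is the automorphism acting on $V_j$ as multiplication by $r^j$.

We fix a \emph{homogeneous distance} $d$, that is, a continuous left invariant distance with $d(\delta_rx,\delta_ry)=r\,d(x,y)$. It induces the usual topology, and its closed balls $\B(z,r)$ are compact. They have diameter $2r$, because $d(-v,v)=d(0,\delta_2v)=2d(0,v)$ for $v\in V_1$.

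Let $\omega_x:\G\to\G$ be the differential at $x$ of the translation $y\mapsto x^{-1}y$. By the formula for the differential of the exponential map \cite[Section~2.14]{Var},
\begin{equation}\label{e:omega}
\omega_x=\sum_{m\ge0}\frac{(-1)^m}{(m+1)!}\,({\rm ad}\,x)^m .
\end{equation}
This is a polynomial in $x$. It shows that, for $a,x\in\G$, $t\in\R$ and $r>0$,
\begin{equation}\label{e:rules}
\omega_{ta}\,a=a,\qquad \omega_{\delta_rx}\,\delta_r=\delta_r\,\omega_x,\qquad (\omega_x-I)V_j\subset\bigoplus_{i>j}V_i .
\end{equation}
We also fix a scalar product on $\G$ for which the layers are orthogonal. Its norm is $|\cdot|$, and it defines the left invariant Riemannian metric $g$ by $|v|_g=|\omega_xv|$ for $v\in T_x\G$.

\subsection{Degree and homogeneous tangent space}
Choose an orthonormal basis $(e_i)$ of $\G$ with $e_i\in V_{d_i}$. The $k$-vector $e_{i_1}\wedge\dots\wedge e_{i_k}$ has degree $d_{i_1}+\dots+d_{i_k}$. Thus each $\xi\in\Lambda_k\G$ is an orthogonal sum of components $\xi_j$ of degree $j$. Linear maps act on $k$-vectors in the usual way, so that $\delta_r\xi_j=r^j\xi_j$.

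Let $\Sigma\subset\G$ be an embedded $k$-dimensional $C^1$ submanifold. For $q\in\Sigma$ put
\[
P_q=\omega_q(T_q\Sigma)\subset\G,
\]
and let $\tau(q)$ be a unit $k$-vector spanning $P_q$. Its sign can locally be chosen so that $\tau$ is continuous. The \emph{pointwise degree} and the \emph{degree} are
\[
d_\Sigma(q)=\max\{j:\tau_j(q)\ne0\},\qquad N=d(\Sigma)=\max_{q\in\Sigma}d_\Sigma(q).
\]
If $m=d_\Sigma(p)$, the \emph{homogeneous tangent space} at $p$ is
\[
A_p\Sigma=\{v\in\G: v\wedge\tau_m(p)=0\}.
\]
The $k$-vector $\tau_m(p)=\lim_{r\to0}r^m\delta_{1/r}\tau(p)$ is simple, being a limit of simple $k$-vectors. Hence $A=A_p\Sigma$ is the $k$-dimensional subspace that it spans. From $\delta_r\tau_m(p)=r^m\tau_m(p)$ we see that $\delta_rA=A$ and $\det(\delta_r|_A)=r^m$. Since $\delta_r$ is self-adjoint, the orthogonal projections $\pi$ and $\pi^\perp$ onto $A$ and $A^\perp$ commute with dilations. In particular, they preserve each layer.

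\subsection{Intrinsic measure and Federer density}
Let $\sigma_g$ be the Riemannian measure of $\Sigma$, regarded as a Borel measure on $\G$. Let $\tau_{\Sigma,N}(q)$ be the left translate of $\tau_N(q)$ to $q$. The \emph{intrinsic measure} is
\[
\mu_\Sigma=|\tau_{\Sigma,N}|_g\,\sigma_g=|\tau_N|\,\sigma_g .
\]
This is the first equality in \eqref{e:area}. In a parametrization $\Phi$, the density of $\mu_\Sigma$ with respect to Lebesgue measure is the continuous function
\begin{equation}\label{e:rho}
\rho=\big|\big(\omega_\Phi(\partial_1\Phi\wedge\dots\wedge\partial_k\Phi)\big)_N\big| .
\end{equation}
The definition in \cite{CEM,MV} allows an auxiliary Riemannian metric to normalize both the tangent $k$-vector and the surface measure. The two normalizations cancel and give \eqref{e:rho} again.

We write $\cH^k$ for Lebesgue measure on a $k$-dimensional subspace $A\subset\G$. The \emph{spherical factor} of $A$ is
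\[
\beta_d(A)=\sup_{z\in\B(0,1)}\cH^k\big(A\cap\B(z,1)\big)\in(0,\infty).
\]
The \emph{spherical measure} is $\cS^N=\sup_{\ep>0}\cS^N_\ep$, where $\cS^N_\ep(E)$ is the infimum of $\sum_i r_i^N$ over countable covers of $E$ by balls $\B(z_i,r_i)$ with $2r_i\le\ep$. The \emph{spherical Federer density} of a Borel measure $\mu$ is
\[
\theta^N(\mu,p)=\limsup_{r\to0}\ \sup_{z\in\B(p,r)}\frac{\mu(\B(z,r))}{r^N}.
\]
All these notions are compatible with left translations.

The next statement is a form of Magnani's measure-theoretic area formula \cite{Mag15}, which rests on \cite[2.10.17--19]{Fed}.

\begin{theorem}\label{t:diff}
Let $\mu$ be a finite Borel measure on $\G$, and set $\theta=\theta^N(\mu,\cdot)$. Then $\theta$ is Borel, $\cS^N(\{\theta=\infty\})=0$, and $\mu(B)=\int_B\theta\,d\cS^N$ for all Borel sets $B\subset\{0<\theta<\infty\}$.
\end{theorem}

Since $\Sigma$ is a countable union of relatively open sets of finite $\sigma_g$-measure and densities are local, the theorem applies to $\mu_\Sigma$ and $\sigma_g$ on subsets of $\Sigma$.

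\section{The upper blow-up in homogeneous groups}\label{s:blow}

In this section $\Sigma\subset\G$ is a $k$-dimensional $C^1$ submanifold of degree $N$, and $p$ is a point with $d_\Sigma(p)=N$. After a left translation we may assume $p=0$. We set $A=A_0\Sigma$.

\begin{lemma}\label{l:planes}
The subspaces $\delta_{1/r}P_q$ converge to $A$ in the Grassmannian as $r\to0$ and $q\to0$ in $\Sigma$.
\end{lemma}

\begin{proof}
No $\tau(q)$ has a component of degree greater than $N$. Hence $\delta_{1/r}P_q$ is spanned by
\[
r^N\delta_{1/r}\tau(q)=\tau_N(q)+r\,\tau_{N-1}(q)+r^2\tau_{N-2}(q)+\cdots,
\]
and this tends to the nonzero $k$-vector $\tau_N(0)$, which spans $A$.
\end{proof}

On $k$-vectors, $\pi$ acts as the orthogonal projection onto the line $\Lambda_kA=\R\,\tau_N(0)$. Therefore
\begin{equation}\label{e:proj}
\pi\,\tau(0)=\tau_N(0)\neq0,
\end{equation}
and $\pi:T_0\Sigma\to A$ is invertible. By the inverse function theorem, a neighborhood of $0$ in $\Sigma$ is parametrized by
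\[
\Phi(a)=a+f(a),\qquad f\in C^1(U,A^\perp),\qquad f(0)=0,
\]
where $U$ is an open neighborhood of $0$ in $A$. The dilated graph $\Sigma_r=\delta_{1/r}\Phi(U)$ is the graph of
\[
f_r=\delta_{1/r}\circ f\circ\delta_r:\ \delta_{1/r}U\to A^\perp .
\]
Any given bounded subset of $A$ lies in $\delta_{1/r}U$ when $r$ is small.

\begin{proposition}\label{p:blow}
As $r\to0$, the maps $f_r$ tend to zero uniformly on bounded subsets of $A$.
\end{proposition}

\begin{proof}
Fix $R>0$ and consider the compact convex set
\[
K=\{x\in\G:|\pi x|\le R,\ |\pi^\perp x|\le1\}.
\]
Constants denoted by $C$ depend only on $\G$, $A$ and $R$.

If $x\in\Sigma_r$, then $\omega_x(T_x\Sigma_r)=\delta_{1/r}P_{\delta_rx}$ by \eqref{e:rules}. For $x\in K$, the operators $\omega_x$ are bounded and $\delta_rx\to0$ uniformly. Lemma~\ref{l:planes} thus gives numbers $\ep_r\to0$ such that
\begin{equation}\label{e:tangent}
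|\pi^\perp\omega_xv|\le\ep_r|v|\qquad\text{for } x\in K\cap\Sigma_r,\ v\in T_x\Sigma_r.
\end{equation}
Since $\pi^\perp$ preserves the layers, the last property in \eqref{e:rules} shows that $\pi^\perp\omega_x:A^\perp\to A^\perp$ is unipotent, hence invertible. By compactness,
\begin{equation}\label{e:inverse}
|y|\le C|\pi^\perp\omega_xy|\qquad\text{for } x\in K,\ y\in A^\perp.
\end{equation}

Now take $a\in A$ with $|a|\le R$. For $0\le t\le1$ put $w(t)=f_r(ta)$ and $x(t)=ta+w(t)\in\Sigma_r$. Suppose that $|w|\le1$ on $[0,T]$, so that $x(t)\in K$ there. Because $\omega_{ta}a=a\in A$, on this interval we have
\[
|\pi^\perp\omega_xa|=|\pi^\perp(\omega_x-\omega_{ta})a|\le C|w|.
\]
Apply \eqref{e:inverse} to $\dot w=\dot x-a$ and \eqref{e:tangent} to $\dot x$. The result is
\[
|\dot w|\le C\big(|\pi^\perp\omega_x\dot x|+|\pi^\perp\omega_xa|\big)\le C\big(\ep_r(R+|\dot w|)+|w|\big).
\]
For small $r$ we can absorb $C\ep_r|\dot w|$ in the left-hand side, which leaves
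\[
|\dot w|\le C(\ep_r+|w|),\qquad w(0)=0.
\]
Gronwall's inequality gives $|w|\le e^C\ep_r$ on $[0,T]$. Once $e^C\ep_r<1$, it follows that $|w|$ never reaches $1$, so we may take $T=1$. Hence $|f_r(a)|\le e^C\ep_r$ whenever $|a|\le R$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:upper}]
Let $\rho$ be the density \eqref{e:rho} of the graph map $\Phi$, in orthonormal coordinates on $A$. At the origin, $\partial_1\Phi\wedge\dots\wedge\partial_k\Phi=c\,\tau(0)$ for some $c\in\R$. As $\pi\circ\Phi$ is the identity, $\pi$ sends this $k$-vector to a unit one. By \eqref{e:proj},
\[
\rho(0)=|c\,\tau_N(0)|=|c\,\pi\tau(0)|=1.
\]
The balls of radius $r$ containing $0$ are $\B(\delta_rz,r)$ with $z\in\B(0,1)$. For small $r$ they meet $\Sigma$ only within $\Phi(U)$. Since $\det(\delta_r|_A)=r^N$, a change of variables gives
\[
\frac{\mu_\Sigma(\B(\delta_rz,r))}{r^N}=\int_{E_{z,r}}\rho(\delta_ra)\,d\cH^k(a),\qquad
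E_{z,r}=\{a\in\delta_{1/r}U: a+f_r(a)\in\B(z,1)\}.
\]
Both $E_{z,r}$ and $A\cap\B(z,1)$ lie in the compact set $D=\pi(\B(0,2))$.

Fix $0<\eta<1$. By Proposition~\ref{p:blow} and the continuity of $d$ and $\rho$, for all small $r$ we have
\[
d(a,a+f_r(a))\le\eta\quad\text{and}\quad|\rho(\delta_ra)-1|\le\eta\qquad\text{for all }a\in D.
\]
The triangle inequality then yields
\[
A\cap\B(z,1-\eta)\subset E_{z,r}\subset A\cap\B(z,1+\eta)\qquad\text{for all }z\in\B(0,1).
\]
By dilation, $\sup_{z\in\B(0,s)}\cH^k(A\cap\B(z,s))=s^N\beta_d(A)$ for every $s>0$. Taking $s=1\pm\eta$, we conclude that
\[
(1-\eta)^{N+1}\beta_d(A)\le\sup_{z\in\B(0,1)}\frac{\mu_\Sigma(\B(\delta_rz,r))}{r^N}\le(1+\eta)^{N+1}\beta_d(A).
\]
It remains to let $r\to0$ and then $\eta\to0$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:general}]
On $\Sigma\setminus C(\Sigma)$ the density of $\mu_\Sigma$ equals $\beta_d(A_p\Sigma)\in(0,\infty)$, so Theorem~\ref{t:diff} applies.
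\end{proof}

\begin{remark}
Although we shall not need it, the same estimates show that $A$ is a subalgebra. Fix $h\in A$. For $|a|\le R$ put $x=a+f_r(a)$ and $y=Df_r(a)h$, so that $h+y\in T_x\Sigma_r$. For small $r$, \eqref{e:tangent} and \eqref{e:inverse} bound $y$ uniformly, and then give
\[
Df_r(a)h\longrightarrow-\big(\pi^\perp\omega_a|_{A^\perp}\big)^{-1}\pi^\perp\omega_ah
\]
uniformly in $a$. This limit vanishes because $f_r\to0$. Thus $\omega_ah\in A$ for all $a,h\in A$, and the linear term of \eqref{e:omega} gives $[a,h]\in A$.

For surfaces in $\E$ this rules out degree two, where $A$ would be $V_1$. In degree three it says that $A\cap V_1$ commutes with $V_2$. These are Theorems~5.1 and~7.2 of \cite{CEM}, which here come as consequences of the blow-up.
\end{remark}

\section{The singular set and the area formula in the Engel group}

From now on $\Sigma$ is a surface in $\E$. The basis vectors $e_1,e_2,e_3,e_4$ have degrees $1,1,2,3$, and $u_i$ denotes the $i$-th coordinate of $u\in\E$. Set $W_j=V_1\oplus\dots\oplus V_j$. We first observe, as in \cite[Lemma~7.1]{CEM}, that
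\begin{equation}\label{e:flag}
P_q\subset W_{d_\Sigma(q)-1}\qquad\text{for all }q\in\Sigma.
\end{equation}
Indeed, if the coordinate $u_i$ does not vanish identically on the plane $P_q$, then some other coordinate $u_l$ is independent of it on $P_q$. So $e_i\wedge e_l$ has a nonzero coefficient in $\tau(q)$, and $d_\Sigma(q)\ge d_i+1$.

\begin{proposition}\label{p:sing}
Let $\Sigma\subset\E$ be a $C^{1,\alpha}$ surface of degree $N\in\{3,4\}$, with $(N-2)/N<\alpha\le1$. Then
\[
\lim_{r\to0}\frac{\sigma_g(\B(p,r))}{r^N}=\infty\qquad\text{for every }p\in C(\Sigma).
\]
\end{proposition}

\begin{proof}
We may assume $p=0$. By \eqref{e:flag}, the plane $P=T_0\Sigma$ lies in $W_{N-2}\subset V_1\oplus V_2$. Choose a $C^{1,\alpha}$ parametrization $\Psi$ of $\Sigma$ near $0$, defined on a neighborhood of $0$ in $P$, with $\Psi(0)=0$ and $D\Psi(0)u=u$. For small $r$ put
\[
s=r^{\frac{N-1}{1+\alpha}}\le r,\qquad Q_r=\{u\in P:\ |u|\le s,\ |u_3|\le r^2\}.
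\]
We claim that $\Psi(Q_r)\subset\B(0,Lr)$ for some $L$ independent of $r$.

Given $u\in Q_r$, let $\gamma(t)=\Psi(tu)$ and $v(t)=\omega_{\gamma(t)}\dot\gamma(t)$ for $0\le t\le1$. With constants independent of $r$ and $u$,
\[
|v-u|\le|(\omega_\gamma-I)\dot\gamma|+|\dot\gamma-u|\le C|u|^{1+\alpha}\le Cr^{N-1}.
\]
By \eqref{e:flag}, both $v(t)$ and $u$ belong to $W_{N-1}$, on which $\delta_{1/r}$ has norm at most $r^{1-N}$. Moreover $|\delta_{1/r}u|\le2$, since $u_4=0$, $|u|\le r$ and $|u_3|\le r^2$. Therefore $|\delta_{1/r}v|\le C+2$.

By \eqref{e:rules}, $|\delta_{1/r}v|$ is the $g$-speed of the curve $\delta_{1/r}\gamma$, which starts at $0$. The left invariant metric $g$ is complete, so the endpoint $\delta_{1/r}\Psi(u)$ stays in a fixed compact set, hence in a fixed ball $\B(0,L)$. This proves the claim.

The Riemannian Jacobian of $\Psi$ equals $1$ at the origin, so for small $r$
\[
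\sigma_g(\B(0,Lr))\ge\tfrac12\cH^2(Q_r).
\]
It only remains to check that $\cH^2(Q_r)/r^N\to\infty$.

If $N=3$, then $P=V_1$ and $Q_r$ is a disc of radius $s$. Its area is at least $s^2=r^{4/(1+\alpha)}$, and $4/(1+\alpha)<3$ because $\alpha>1/3$.

If $N=4$, then $\alpha>1/2$ gives $s\ge r^2$. The set $Q_r$ contains the intersection of a disc of radius $s$ with a strip of half-width $r^2$, both centered at $0$. It therefore contains a rectangle with sides $s$ and $r^2$. The area of this rectangle is $r^{2+3/(1+\alpha)}$, and $2+3/(1+\alpha)<4$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Every point of a surface has degree at least two, so $C(\Sigma)$ is empty if $N=2$. If $N\in\{3,4\}$, Proposition~\ref{p:sing} shows that $\theta^N(\sigma_g,\cdot)=\infty$ on $C(\Sigma)$, and Theorem~\ref{t:diff} gives $\cS^N(C(\Sigma))=0$. Also $\mu_\Sigma(C(\Sigma))=0$, since $C(\Sigma)$ is the relatively closed set where $\tau_N$ vanishes. We may therefore replace $B$ by $B\setminus C(\Sigma)$ in \eqref{e:area} and apply Corollary~\ref{c:general}.
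\end{proof}

\section{Appendix}

For completeness we recall the standard argument behind Theorem~\ref{t:diff}, following \cite{Fed,Mag15}.

\begin{proof}[Proof of Theorem~\ref{t:diff}]
Let $\theta_m(p)$ be the supremum of $\mu(\B(z,r))/r^N$ over $d(z,p)\le r<1/m$. Enlarging radii slightly shows that $\theta_m$ is lower semicontinuous. Since $\theta_m\downarrow\theta$, the function $\theta$ is Borel. Now fix a Borel set $E$ and $0<t<\infty$.

Suppose that $\theta<t$ on $E$. Every ball of radius $r<1/m$ that meets $E_m=E\cap\{\theta_m<t\}$ has measure at most $tr^N$. So $\mu(E_m)\le t\cS^N(E_m)$, and letting $m\to\infty$ gives
\begin{equation}\label{e:up}
\mu(E)\le t\,\cS^N(E).
\end{equation}

Suppose instead that $\theta>t$ on $E$. Take an open set $O\supset E$ and $\ep>0$. Each point of $E$ lies in arbitrarily small balls $\B(z,r)\subset O$ with $r<\ep$ and $\mu(\B(z,r))>tr^N$. By the Vitali covering lemma \cite[2.8.6]{Fed}, there is a countable disjoint family of such balls with
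\[
E\subset\bigcup_{i\le m}\B(z_i,r_i)\cup\bigcup_{i>m}\B(z_i,5r_i)\qquad\text{for every }m.
\]
As $\sum_ir_i^N\le\mu(O)/t<\infty$, letting $m\to\infty$ yields $\cS^N_{10\ep}(E)\le\mu(O)/t$. Letting $\ep\to0$ and using the outer regularity of $\mu$, we obtain
\begin{equation}\label{e:low}
t\,\cS^N(E)\le\mu(E).
\end{equation}

Taking $t\to\infty$ in \eqref{e:low} shows that $\cS^N(\{\theta=\infty\})=0$. For a Borel set $B\subset\{0<\theta<\infty\}$ and $\lambda>1$, apply \eqref{e:up} and \eqref{e:low} to the sets $B\cap\{\lambda^j\le\theta<\lambda^{j+1}\}$, $j\in\mathbb Z$, with $t=\lambda^{j+1}$ and $t=\lambda^{j-1}$ respectively. Summing over $j$ gives
\[
\lambda^{-2}\int_B\theta\,d\cS^N\le\mu(B)\le\lambda\int_B\theta\,d\cS^N,
\]
and the formula follows as $\lambda\to1$.
\end{proof}

\begin{thebibliography}{9}

\bibitem{CEM} F.~Corni, F.~Essebei and V.~Magnani, \emph{A minimal regularity for the area formula in the Engel group}, arXiv:2602.00346, 2026.

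\bibitem{Die} J.~Dieudonn\'e, \emph{Foundations of Modern Analysis}, Academic Press, 1960.

\bibitem{Fed} H.~Federer, \emph{Geometric Measure Theory}, Springer, 1969.

\bibitem{Gro} M.~Gromov, \emph{Carnot--Carath\'eodory spaces seen from within}, in: Sub-Riemannian Geometry, Progr. Math. 144, Birkh\"auser, 1996, 79--323.

\bibitem{LM} E.~Le Donne and V.~Magnani, \emph{Measure of submanifolds in the Engel group}, Rev. Mat. Iberoam. 26 (2010), 333--346.

\bibitem{Mag15} V.~Magnani, \emph{On a measure-theoretic area formula}, Proc. Roy. Soc. Edinburgh Sect. A 145 (2015), 885--891.

\bibitem{Mag19} V.~Magnani, \emph{Towards a theory of area in homogeneous groups}, Calc. Var. Partial Differential Equations 58 (2019); arXiv:1810.08094.

\bibitem{MV} V.~Magnani and D.~Vittone, \emph{An intrinsic measure for submanifolds in stratified groups}, J. Reine Angew. Math. 619 (2008), 203--232.

\bibitem{Var} V.~S.~Varadarajan, \emph{Lie Groups, Lie Algebras, and Their Representations}, Springer, 1984.

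\end{thebibliography}

\end{document}
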